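\documentclass{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~#1.}\itshape\ }{\par\medskip}

\title[A Short Proof of the Frame Structure Theorem]{A Short Proof of the Frame Structure Theorem, with an Application to $K_6^-$-Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
As a step toward J{\o}rgensen's conjecture, Kawarabayashi and Simon proved that a $5$-connected graph with a frame on four given roots has a subgraph of one of five types, $A$--$E$. We give a short proof that uses only Menger's theorem and one extremal choice. It also shows that type $E$ can be dropped. We then shorten their deduction that a $5$-connected graph without a $K_6^-$-minor is planar, by settling both of its planar cases with a single lemma.
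\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wagner~\cite{Wagner1937}, a $4$-connected graph is planar unless it has a $K_5$-minor. J{\o}rgensen~\cite{Jorgensen1994} proposed the following analogue for $K_6$. It is closely tied to the proof of the $K_6$ case of Hadwiger's conjecture by Robertson, Seymour, and Thomas~\cite{RST1993}.

\begin{conjecture}[J{\o}rgensen]\label{conj:jorgensen}
A $6$-connected graph either has a $K_6$-minor or can be made planar by deleting one vertex.
\end{conjecture}

The conjecture is known for sufficiently large graphs~\cite{KNTW2018}. Kawarabayashi and Simon~\cite{KS2026} recently suggested an approach through four prescribed roots. They call a pair of trees a \emph{frame} if one tree joins all four roots, the other joins three, and the trees meet only at those three. Their main result says that in a $5$-connected graph a frame forces a subgraph of one of five types, $A$--$E$ \cite[Theorem~10]{KS2026}. We prove it with one outcome fewer.

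\begin{restated}{\ref{thm:structure} (Frame structure theorem)}
A $5$-connected graph that has a frame on the roots $a_1,a_2,a_3,a_4$ has a subgraph of type $A$, $B$, $C$, or $D$ on the same roots.
\end{restated}

The proof in~\cite{KS2026} fixes a minimal frame, distinguishes three shapes for it, and follows the paths attached to it through twelve lemmas. Much of that work goes into controlling how the paths meet. We work instead with partitions into connected sets, where this question does not arise. A frame leads to a partition of the non-roots into three connected sets, and we make one of them as large as possible. Its neighbors in each of the other two sets then lie along a path, and two sets of four vertices, neither of which can separate $a_3$ from $a_4$, finish the argument.

The structure theorem was applied in~\cite{KS2026} to prove the following result. We shorten this deduction as well.

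\begin{restated}{\ref{thm:k6minus}}
A $5$-connected graph without a $K_6^-$-minor is planar.
\end{restated}

Kawarabayashi and Maharry~\cite{KM2012} conjectured this and proved it for large graphs. Lo~\cite{Lo2026} settled it, even for $4$-connected graphs of minimum degree at least five, using his characterization of the graphs without a $K_{3,4}$-minor. Our deduction keeps the plan of~\cite{KS2026} and quotes three published results that are also used there. The saving comes mainly from Lemma~\ref{lem:identify}. It extends their treatment of an edge with a planar contraction to any two vertices with a planar identification, and so replaces their analysis and degree count in the case without a frame.

Frames, the types, and the branch sets that turn the types into $K_6^-$-minors are due to Kawarabayashi and Simon. The device of enlarging a connected set as far as possible goes back to Tutte's work on non-separating cycles~\cite{Tutte1963}.

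Section~\ref{sec:prelim} contains notation and the form of Menger's theorem that we need. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:k6minus} in Section~\ref{sec:k6minus}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and undefined terms are as in~\cite{Diestel}. The graph $K_r^-$ is $K_r$ with one edge removed. We often identify a path with its vertex set, and a vertex $v$ with $\{v\}$. If $P$ is a path or a tree, $P[x,y]$ is the path in $P$ from $x$ to $y$; a round bracket means that the corresponding end is left out.

A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Disjoint sets $X,Y$ are \emph{adjacent}, written $X\sim Y$, if an edge joins them. We write $N(X)$ for the set of vertices outside $X$ that are adjacent to $X$. A $K_6^-$-minor is thus given by six disjoint connected sets with at most one non-adjacent pair.

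A \emph{split} of a connected set $Q$ is a partition $(Q_1,Q_2)$ of $Q$ into two connected sets; necessarily $Q_1\sim Q_2$. Disjoint connected subsets of $Q$ can always be enlarged to a partition of $Q$ into connected sets, by adding adjacent vertices one at a time. We use this freely.

\begin{lemma}[Menger's theorem, split form]\label{lem:split}
Let $Q$ be a connected set in a graph $G$, and let $M,N_1,N_2$ be vertex sets, each meeting $Q$. Then either
\begin{itemize}
\item[(i)] $Q$ has a split $(Q_1,Q_2)$ such that $Q_i$ meets both $M$ and $N_i$ for $i=1,2$; or
\item[(ii)] some $v\in Q$ lies on every path of $G[Q]$ from $M$ to $N_1\cup N_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $G[Q]$ two vertices $n_1,n_2$, joining $n_i$ to all of $N_i\cap Q$. If there are two disjoint paths from $M$ to $\{n_1,n_2\}$, delete $n_1,n_2$ from them and enlarge what remains to a split. Otherwise, by Menger's theorem~\cite[Section~3.3]{Diestel}, one vertex $v$ meets all such paths. Since $Q$ is connected, each of $n_1,n_2$ can be reached from $M$ without using the other. Hence $v\in Q$.
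\end{proof}

\section{The Frame Structure Theorem}\label{sec:structure}

Throughout this section, $a_1,a_2,a_3,a_4$ are distinct vertices of a graph $G$, called the \emph{roots}, and $H=G-\{a_1,a_2,a_3,a_4\}$. A \emph{tree on} a set of three or four vertices is a tree whose leaves are exactly these vertices. Its \emph{hubs} are its vertices of degree at least three. If $a_i$ is a leaf of such a tree $S$, then $S_i^\circ$ denotes the path in $S$ from $a_i$ up to, but excluding, the nearest hub.

\begin{definition}[Frame]
A \emph{frame} is the union of a tree on $\{a_1,a_2,a_3,a_4\}$ and a tree on $\{a_1,a_2,a_3\}$ whose only common vertices are $a_1,a_2,a_3$.
\end{definition}

\begin{definition}[Types]\label{def:types}
A subgraph of $G$ has one of the following types if it has the stated form, possibly after $a_1$ and $a_2$ are interchanged.
\begin{description}
\item[Type $A$] $S\cup T$, where $S$ and $T$ are trees on the four roots with no other common vertex.

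\item[Type $B$] $S\cup T\cup U_1\cup U_2$. Here $S$ is a tree on the four roots, and $T$ is a tree on $\{a_2,a_3,a_4\}$ that meets $S$ only in these three vertices. The paths $U_1,U_2$ are disjoint and meet $S\cup T$ only in their ends. The path $U_1$ joins some $u_1\in S_4^\circ$ to some $v_1\in T_3^\circ$. The path $U_2$ joins a non-root of $S$ outside $S[u_1,a_4]$ to a non-root of $T$ outside $T[v_1,a_3]$.

\item[Type $C$] $S\cup T\cup U$. Here $S$ is a tree on the four roots, and $T$ is a tree on $\{a_1,a_2',a_3\}$, for some $a_2'\in S_2^\circ$, that meets $S$ only in these three vertices. The path $U$ joins $S_3^\circ$ to $S_4^\circ$ and meets $S\cup T$ only in its ends.

\item[Type $D$] $S\cup T\cup U\cup V_1\cup V_2\cup V_3$. Here $S$ and $T$ are trees on $\{a_1,a_2,a_4\}$ and $\{a_2,a_3,a_4\}$ that share only $a_2,a_4$. The path $U$ joins some $u_2\in S_2^\circ$ to $a_3$ and meets $S\cup T$ only in its ends. Consider three sets: the non-roots of $S$ outside $S[u_2,a_2]$, the non-roots of $T$, and the inner vertices of $U$. The paths $V_1,V_2,V_3$ join the three pairs of these sets and meet $S\cup T\cup U$ only in their ends. Any two of the $V_i$ are disjoint or intersect in a subpath starting at a common end, and no vertex belongs to all three.
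\end{description}
\end{definition}

Our frames are the pointed frames of~\cite{KS2026}. Types $A$ and $C$ are those of \cite[Definition~9]{KS2026}. Types $B$ and $D$ are the special cases $a_3'=a_3$ and $u_3=a_3$ of the types defined there, and we do not need type $E$. So the following statement implies theirs.

\begin{theorem}[Frame structure theorem]\label{thm:structure}
If $G$ is $5$-connected and has a frame, then it has a subgraph of type $A$, $B$, $C$, or $D$.
\end{theorem}

We begin by replacing trees with connected sets. A \emph{piece} is a connected subset of $V(H)$. A string of indices lists roots to which a piece is required to be adjacent: for example, a \emph{$134$-piece} is adjacent to each of $a_1,a_3,a_4$, and may or may not be adjacent to $a_2$. Deleting the roots from a frame leaves a $1234$-piece and a disjoint $123$-piece, and conversely two such pieces give a frame. An \emph{extension} of $a_i$ is a connected set that contains $a_i$ and no other root.

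\begin{definition}[Patterns]
\emph{Pattern} (A) consists of two disjoint $1234$-pieces. \emph{Patterns} (B), (C), and (D) are quadruples $(W,X,Y,R)$ of disjoint sets as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccl}
 & $W$ & $X$ & $Y$ & $R$ & adjacencies\\ \hline
(B) & $123$-piece & $14$-piece & $4$-piece & extension of $a_3$ & $W\sim X\sim R\sim Y\sim W$\\
(C) & $13$-piece & $14$-piece & $34$-piece & extension of $a_2$ & $W\sim R\sim X\sim Y$\\
(D) & $3$-piece & $14$-piece & $234$-piece & extension of $a_2$ & $W\sim R\sim X\sim Y\sim W\sim X$
\end{tabular}
\end{center}
Again $a_1$ and $a_2$ may be interchanged.
\end{definition}

\begin{lemma}\label{lem:translate}
Patterns \textup{(A)}, \textup{(B)}, \textup{(C)}, \textup{(D)} give subgraphs of types $A$, $B$, $C$, $D$, respectively.
\end{lemma}

\begin{proof}
Fix a spanning tree in each set of the pattern and one edge for each required adjacency, including those to roots. Only these edges are used. To \emph{grow} a tree from a piece $Q$, join the spanning tree of $Q$ to the intended leaves, directly unless a route via another set is named, and take the minimal subtree containing those leaves. All hubs of this tree lie in $Q$. To \emph{prolong} one of the fixed edges, continue it at each end along the spanning tree there until it first meets $S\cup T$, or $S\cup T\cup U$ in case (D).

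(A) Grow a tree on the four roots from each piece.

(B) Grow $S$ on the four roots from $W$, reaching $a_4$ via $Y$. Grow $T$ on $\{a_1,a_3,a_4\}$ from $X$, reaching $a_3$ via $R$. Then $S\cap Y\subseteq S_4^\circ$ and $T\cap R\subseteq T_3^\circ$. Prolong the $Y$--$R$ edge to get $U_1$, and the $W$--$X$ edge to get $U_2$. This is type $B$ with $a_1,a_2$ interchanged.

(C) Grow $S$ on the four roots from $X$, reaching $a_2$ via $R$ and $a_3$ via $Y$. Follow the $W$--$R$ edge and then the spanning tree of $R$ to the first vertex $a_2'$ of $S$; it lies on $S_2^\circ$. Grow $T$ on $\{a_1,a_2',a_3\}$ from $W$, reaching $a_2'$ by this route. Prolong the $a_4$--$Y$ edge to get $U$.

(D) Grow $S$ on $\{a_1,a_2,a_4\}$ from $X$, reaching $a_2$ via $R$. Grow $T$ on $\{a_2,a_3,a_4\}$ from $Y$. Let $U$ run from $a_3$ through $W$ into $R$, up to its first vertex $u_2$ on $S$. Prolong the three edges among $W,X,Y$ to get $V_1,V_2,V_3$. Each of $W,X,Y$ meets just two of these paths. Both run along its spanning tree toward the same subtree, so if they meet, they coincide from then on.
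\end{proof}

The substance of the theorem is therefore the next statement.

\begin{proposition}\label{prop:patterns}
If $G$ is $5$-connected, has a frame, and $a_3a_4\notin E(G)$, then one of the patterns \textup{(A)--(D)} occurs.
\end{proposition}

Until the proposition is proved, suppose that $G$ satisfies its hypotheses and that no pattern occurs. The graph $H$ is connected. Moreover, \emph{$H$ has no cutvertex}: if $H-v$ had two components, each would have at least five neighbors in $G$, so both would be $1234$-pieces, giving (A).

\begin{lemma}\label{lem:three}
A $123$-piece $W$, a $134$-piece $X$, and a $234$-piece $Y$ cannot be pairwise disjoint.
\end{lemma}

\begin{proof}
Otherwise enlarge them to a partition of $V(H)$. If $W$ is adjacent to both $X$ and $Y$, then $(W,X,Y,a_3)$ is pattern (B). By the symmetry between $a_1$ and $a_2$, we may thus assume $W\not\sim Y$. Then $W\sim X\sim Y$.

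Apply Lemma~\ref{lem:split} to $X$, with $M=N(W)$ and $N_1=N_2=N(Y)$. Outcome (ii) would give a cutvertex of $H$. So $X$ has a split $(X_1,X_2)$ in which each part is adjacent to both $W$ and $Y$. Say $X_1\sim a_4$. If $X_2\sim a_1$, then $W\cup X_1$ and $Y\cup X_2$ form (A). Hence $X_1$ is a $14$-piece. If $X_2\sim a_3$, then $(X_2,X_1,Y,W\cup a_2)$ is (D). Otherwise $X_1\sim a_3$, and $(W\cup X_2,X_1,Y,a_3)$ is (B).
\end{proof}

\begin{definition}[Triad]
A \emph{triad} is a partition $(W,X,Y)$ of $V(H)$ into a $123$-piece $W$, a $14$-piece $X$, and a $234$-piece $Y$, such that $W\sim X\sim Y$.
\end{definition}

\begin{lemma}\label{lem:triad}
There is a triad, possibly after $a_1$ and $a_2$ are interchanged.
\end{lemma}

\begin{proof}
The frame gives a split of $V(H)$ into a $1234$-piece $Q$ and a $123$-piece $W$. As (A) does not occur, $W\not\sim a_4$. Apply Lemma~\ref{lem:split} to $Q$, with $M=N(a_4)$, $N_1=N(W)$, and $N_2=N(a_3)$. In outcome (ii), $\{a_1,a_2,v\}$ would separate $a_4$ from $a_3$. So $Q$ splits into a $4$-piece $X$ adjacent to $W$ and a $34$-piece $Y$.

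If $Y$ is adjacent to both $a_1$ and $a_2$, then $Y$ and $W\cup X$ form (A). If $X$ is adjacent to both, then $(W,X,Y,a_2)$ is (C). Hence one of $X,Y$ is adjacent to $a_1$ and the other to $a_2$.
\end{proof}

Fix a triad $(W,X,Y)$ with $|X|$ maximum. By Lemma~\ref{lem:three}, and because $W$ and $X\cup Y$ do not form (A),
\begin{equation}\label{eq:roots}
X\not\sim a_3 \qquad\text{and}\qquad W\not\sim a_4.
\end{equation}

\begin{lemma}\label{lem:max}
Every $13$-piece in $W$ contains $N(X)\cap W$, and every $34$-piece in $Y$ contains $N(X)\cap Y$.
\end{lemma}

\begin{proof}
If the first assertion fails, $W$ splits into a $13$-piece $W_1$ and a piece $W_2\sim X$. If $W_1\sim a_2$, the triad $(W_1,X\cup W_2,Y)$ contradicts the choice of $X$. Otherwise $W_2\sim a_2$, and $(W_1,X,Y,W_2\cup a_2)$ is (C).

If the second fails, $Y$ splits into a $34$-piece $Y_1$ and a piece $Y_2\sim X$. If $Y_1\sim a_2$, the triad $(W,X\cup Y_2,Y_1)$ contradicts the choice of $X$. Otherwise $Y_2\sim a_2$, and $(W,X\cup Y_2,Y_1,a_2)$ is (C).
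\end{proof}

Take a path from $a_3$ to $a_1$ whose interior is nonempty and lies in $W$. By Lemma~\ref{lem:max} it passes through every vertex of $N(X)\cap W$; let $w$ be the first of these. Let $W'$ be the union of the components of $G[W]-w$ that are adjacent to $a_1$, and put $W''=W\setminus W'$. Then $W''$ is connected and contains $w$. All neighbors of $X$ in $W$ other than $w$ come later on the path, so they lie in $W'$. No component of $W'$ is adjacent to $a_3$, since it would be a $13$-piece missing $w$.

Define $y$, $Y'$, and $Y''$ in the same way, with $Y$ and $a_4$ in place of $W$ and $a_1$. At this point $W'$ and $Y'$ may be empty. We have shown that $W''$ and $Y''$ are $3$-pieces adjacent to $X$, and that
\begin{equation}\label{eq:sides}
a_3\not\sim W'\cup Y',\qquad
W''\setminus w\not\sim W'\cup X,\qquad
Y''\setminus y\not\sim Y'\cup X\cup a_4.
\end{equation}
Furthermore,
\begin{equation}\label{eq:cross}
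W\not\sim Y',
\end{equation}
because a component $Y_0$ of $Y'$ adjacent to $W$ would make $(W,X,Y_0,Y''\cup a_3)$ pattern (B).

\begin{lemma}\label{lem:outer}
The set $W'$ is a $12$-piece adjacent to both $X$ and $Y''$, and $W''\not\sim Y$.
\end{lemma}

\begin{proof}
The vertices of the connected graph $G-\{a_1,a_2,w,y\}$ are partitioned into
\[
L_3=a_3\cup(W''\setminus w)\cup(Y''\setminus y),\qquad L_4=a_4\cup X\cup Y',\qquad W'.
\]
By \eqref{eq:roots}--\eqref{eq:cross} and $a_3a_4\notin E(G)$, we have $L_3\not\sim L_4$. So $W'$ is adjacent to both $L_3$ and $L_4$. The same three statements now give $W'\sim Y''$ and $W'\sim X$.

For each component $W_0$ of $W'$, the set $W_0\cup W''$ is a $13$-piece. By Lemma~\ref{lem:max}, $W_0$ contains the nonempty set $N(X)\cap W'$. Hence $W'$ has only one component.

If $W''\sim a_2$, then $X\cup W''$ and $Y\cup W'$ form (A). So $W'\sim a_2$. Finally, if $W''\sim Y$, then $(W'',X,Y,W'\cup a_2)$ is (D).
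\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
Apply Lemma~\ref{lem:split} to $Y''$, with $M=N(a_3)$, $N_1=N(W')$, and $N_2=\{y\}$.

In outcome (i), $Y''$ splits into $3$-pieces $Y_1,Y_2$ with $Y_1\sim W'$ and $y\in Y_2$. The set $Y'\cup Y_2$ is connected, and by~\eqref{eq:sides} it contains every neighbor of $a_4$ in $Y$. Thus the $123$-piece $W'\cup Y_1$ is adjacent to the $134$-piece $X\cup W''$ and to the $34$-piece $Y'\cup Y_2$. With $R=\{a_3\}$, these three pieces form (B).

In outcome (ii), take a path $P$ from $a_3$ to $a_4$ in $G-\{a_1,a_2,w,v\}$. By \eqref{eq:roots} and \eqref{eq:sides}, its second vertex lies in $W''\setminus w$ or in $Y''$. These two statements and Lemma~\ref{lem:outer} give $N(W''\setminus w)\subseteq\{a_1,a_2,a_3,w\}$, so $P$ could never leave $W''\setminus w$. Hence $P$ enters $Y''$ at a neighbor of $a_3$. By \eqref{eq:sides} and $W''\not\sim Y$, it can leave $Y''$ only from $y$ or from a neighbor of $W'$. So $P$ contains $v$, a contradiction.
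\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $a_3a_4\in E(G)$, the frame and this edge form a subgraph of type $C$, with $a_2'=a_2$. Otherwise apply Proposition~\ref{prop:patterns} and Lemma~\ref{lem:translate}.
\end{proof}

\section{Obtaining a $K_6^-$-Minor}\label{sec:k6minus}

\begin{theorem}\label{thm:k6minus}
A $5$-connected graph without a $K_6^-$-minor is planar.
\end{theorem}

As in~\cite{KS2026}, we first treat graphs with a $K_4^-$ subgraph and then use induction. The vertices of this subgraph serve as roots, numbered so that
\begin{equation}\label{eq:k4}
a_1a_2,\ a_1a_3,\ a_1a_4,\ a_2a_3,\ a_2a_4\in E(G).
\end{equation}
The edge $a_3a_4$ may or may not be present. Condition~\eqref{eq:k4} is symmetric in $a_1,a_2$ and also in $a_3,a_4$.

\subsection{A $K_4^-$ with a frame}

\begin{lemma}\label{lem:framed}
If $G$ is $5$-connected, satisfies~\eqref{eq:k4}, and has a frame, then $G$ has a $K_6^-$-minor.
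\end{lemma}

\begin{proof}
If $a_3a_4\in E(G)$, enlarge the two pieces of the frame to a split of $V(H)$; the two parts and the four roots give the minor. Otherwise Proposition~\ref{prop:patterns} applies. For (A), again take a split of $V(H)$ that extends the two pieces, together with the roots. For (B) and (D), take the following sets.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ll}
 & branch sets & only pair that may be non-adjacent\\ \hline
(B) & $a_1,\ a_2,\ R,\ Y\cup a_4,\ W,\ X$ & $X$ and $a_2$\\
(D) & $\{a_1,a_3\},\ R,\ a_4,\ W,\ X,\ Y$ & $W$ and $a_4$
\end{tabular}
\end{center}

Suppose that (C) occurs. Take a path $P$ from $a_3$ to $a_4$ through $Y$, and if necessary enlarge $X$ within $Y\setminus P$ until it is adjacent to the interior of $P$. We obtain a $13$-piece $W$, a $14$-piece $X$, an extension $R$ of $a_2$, and an $a_3$--$a_4$ path $P$ avoiding $a_1$, pairwise disjoint, with
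\[
W\sim R\sim X\sim P[a_3,a_4).
\]
Among all such quadruples choose one with $|W|+|X|$ maximum.

Let $R_0$ be a shortest path in $G[R]$ from $a_2$ to a vertex $r\in N(W\cup X)$. Then $r$ is adjacent to both $W$ and $X$. Indeed, if $r\not\sim X$, split $R$ into $R_1\supseteq R_0$ and $R_2\sim X$; moving $R_2$ from $R$ to $X$ contradicts the choice. The case $r\not\sim W$ is the same. So we may take $R=R_0$, and maximality gives
\[
N(W\cup X)\subseteq P\cup\{a_1,r\}.
\]

Let $y$ be the neighbor of $X$ on $P$ closest to $a_3$, so $y\ne a_4$. The five sets $a_1$, $R$, $P[a_3,y]$, $P(y,a_4]$, $X$ are pairwise adjacent, and $W$ is adjacent to the first three. We are done if $W$ is adjacent to a fourth, so assume it is not. Then, in the connected graph $G-\{a_1,a_2,r,y\}$, all neighbors of $X$ lie on $P(y,a_4]$ and all neighbors of $W$ lie on $P[a_3,y)$.

Let $J$ be a shortest path in this graph from $X\cup P(y,a_4]$ to $W\cup P[a_3,y)\cup R$. Its interior avoids $W\cup X\cup P\cup R$. By the previous paragraph, it starts at some $q\in P(y,a_4]$ and ends at some $p$ in $P[a_3,y)$ or in $R(a_2,r)$. If $p\in P[a_3,y)$, replace $P[p,q]$ by $J$ and add $P(p,q)$, which contains $y$, to $X$. This contradicts the choice. Hence $p\in R(a_2,r)$, and the sets
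\[
a_1,\quad a_2,\quad P[a_3,y],\quad P(y,a_4],\quad W\cup R(a_2,r]\cup J(q,p),\quad X
\]
are pairwise adjacent, except possibly for $X$ and $a_2$.
\end{proof}

\subsection{A $K_4^-$ without a frame}

We quote two results. The first is the $4$-connected case of (3.5) and (3.4) in~\cite{RST1993}, which respectively provide a tripod and make it legless.

\begin{lemma}[Robertson, Seymour, and Thomas~\cite{RST1993}]\label{lem:rst}
For any three distinct vertices of a $4$-connected non-planar graph, there are two trees on these vertices that have no other vertex in common.
\end{lemma}

\begin{lemma}[Tutte~\cite{Tutte1963}; see {\cite[Section~4.2]{Diestel}}]\label{lem:tutte}
The face boundaries of a $3$-connected plane graph are exactly its induced non-separating cycles. In particular, they do not depend on the embedding.
\end{lemma}

The next lemma was proved in~\cite[Lemma~33]{KS2026} for adjacent vertices of a graph with no $K_4^-$. We use the same facial cycle and the same sixth branch set, but need neither restriction.

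\begin{lemma}\label{lem:identify}
Let $G$ be $5$-connected and non-planar. If identifying two vertices $x,y$ of $G$ gives a planar graph, then $G$ has a $K_6^-$-minor.
\end{lemma}

\begin{proof}
Embed the planar graph. The identified vertex lies in a face of the $3$-connected graph $G_0=G-\{x,y\}$. The cycle $C$ bounding this face contains the sets $N_x=N(x)\setminus y$ and $N_y=N(y)\setminus x$, each of size at least four. Put $Z=V(G_0)\setminus V(C)$. By Lemma~\ref{lem:tutte}, $C$ is induced. Since all degrees in $G$ are at least five, every vertex of $C$ has a neighbor in $Z$. By the same lemma, $Z$ is connected. As $N_x\cup N_y$ separates $x$ from $Z$, it has at least five vertices.

Call four distinct vertices $x_1,y_1,x_2,y_2$, in this cyclic order on $C$, a \emph{cross} if $x_1,x_2\in N_x$ and $y_1,y_2\in N_y$. A cross exists. This is clear if $N_x=N_y$. Otherwise, by symmetry, some $y_1\in N_y\setminus N_x$ lies on the arc between two consecutive vertices $x_1,x_2$ of $N_x$. If this closed arc contained all of $N_y$, we could draw $x$ in the face and then $y$ in the region between $x$ and the arc, and $G$ would be planar. So there is a suitable $y_2$.

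We may choose the cross so that it contains neither $N_x$ nor $N_y$. Indeed, suppose that it contains $N_x$, say, and hence equals $N_x$. Then some $z\in N_y$ lies outside it. Substitute $z$ for the vertex $y_i$ on the same side of $\{x_1,x_2\}$. The new cross misses $y_i\in N_x\cap N_y$.

Pick $x_3\in N_x$ and $y_3\in N_y$ outside the cross, possibly equal. The cross cuts $C$ into four arcs. Label it so that the arc containing $x_3$ has $x_1$ as an end, and the arc containing $y_3$ has $y_2$ as an end. If $x_3$ lies between $x_1$ and $y_1$, exchange the names $x_1,x_3$. If $y_3$ lies between $x_2$ and $y_2$, exchange the names $y_2,y_3$. Now $x_3$ and $y_3$ both lie between $y_2$ and $x_1$. So $C$ can be partitioned into consecutive paths $I_1,\dots,I_5$ with
\[
x_1\in I_1,\quad y_1\in I_2,\quad x_2\in I_3,\quad y_2\in I_4,\quad x_3,y_3\in I_5.
\]
The connected sets $I_1$, $I_2\cup y$, $I_3\cup x$, $I_4$, $I_5$, $Z$ are pairwise adjacent, except for $I_1$ and $I_4$.
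\end{proof}

\begin{lemma}\label{lem:k4minus}
If $G$ is $5$-connected, non-planar, and satisfies~\eqref{eq:k4}, then $G$ has a $K_6^-$-minor.
\end{lemma}

\begin{proof}
If $G-a_4$ is non-planar, Lemma~\ref{lem:rst} gives two disjoint $123$-pieces. Enlarge them to a split of $V(H)$. One part is adjacent to $a_4$, so there is a frame, and Lemma~\ref{lem:framed} applies. By symmetry, we may therefore assume that both $G-a_3$ and $G-a_4$ are planar.

Fix an embedding of the $3$-connected graph $G_0=G-\{a_3,a_4\}$. By Lemma~\ref{lem:tutte}, for $i=3,4$ the neighbors of $a_i$ in $G_0$ lie on the boundary of a face $F_i$. If $F_3=F_4$, identifying $a_3$ and $a_4$ gives a planar graph. If $F_3\neq F_4$, then $G$ is planar once the edge $a_3a_4$, if present, is deleted. Contracting $a_1a_3$ in $G$ then gives a planar graph, since it makes $a_3a_4$ parallel to $a_1a_4$. In both cases Lemma~\ref{lem:identify} applies.
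\end{proof}

\subsection{The induction}

\begin{lemma}[Kawarabayashi~\cite{Kawarabayashi2001}]\label{lem:contractible}
If a $5$-connected graph has no subgraph isomorphic to $K_4^-$, then one of its edges can be contracted so that the resulting graph is $5$-connected.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:k6minus}]
Let $G$ be a counterexample of least order. By Lemma~\ref{lem:k4minus} it has no $K_4^-$ subgraph, so by Lemma~\ref{lem:contractible} some contraction $G/xy$ is $5$-connected. This smaller graph has no $K_6^-$-minor and is therefore planar. That contradicts Lemma~\ref{lem:identify}.
\end{proof}

\section*{Concluding remarks}

The proof of Proposition~\ref{prop:patterns} uses $5$-connectivity for only two purposes: to know that $H$ is connected and has no cutvertex unless (A) occurs, and to know that no set of at most two vertices separates $a_3$ from $a_4$ in $G-\{a_1,a_2\}$. The conclusion of Theorem~\ref{thm:structure} therefore holds for every graph with a frame in which $H$ is $2$-connected and $G-\{a_1,a_2\}$ has three internally disjoint $a_3$--$a_4$ paths.

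For the approach to Conjecture~\ref{conj:jorgensen} proposed in~\cite{KS2026}, where the roots span a $K_4$ and type $A$ already gives a $K_6$-minor, only types $B$, $C$, and $D$ remain to be studied.

\end{document}
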